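\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{\mathrm e}
\newcommand{\pp}{\mathbf p}
\newcommand{\qq}{\mathbf q}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareFontFamily{U}{rcjhbltx}{}
\DeclareFontShape{U}{rcjhbltx}{m}{n}{<->rcjhbltx}{}
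\DeclareSymbolFont{hebrewletters}{U}{rcjhbltx}{m}{n}
\DeclareMathSymbol{\shin}{\mathord}{hebrewletters}{152}
\newcommand{\sfc}[3]{\shin^{#1}_{#2}\!\left(#3\right)}

\title{The complete set of shifts in the twisted convolution identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Appleby, Flammia, and Kopp (AFK), extending work of Radchenko and Wheeler, proved that every admissible tuple $(d,r,Q)$ satisfies the twisted convolution identity for one value of the shift parameter. We determine all the shifts. If the symmetry attached to the tuple has order $2m+1$, there are exactly $\varphi(2m+1)$ of them. They are given by a closed formula independent of $Q$, they include $0$ and $1$, and the identity holds for no other bilinear kernel. This settles the Twisted Convolution Conjecture of AFK in a sharpened form. The shifts are constructed from the finite pentagon relation; the proof that the list is complete also quotes the recent Stark reciprocity law for real quadratic fields. We further show that the condition $r(d-r)\mid d^2-1$ is forced by the identity, but not by the existence of an $r$-SIC: there is a Weyl--Heisenberg covariant $2$-SIC in $\C^6$.
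\end{abstract}

\maketitle

\section{Introduction}

An $r$-SIC is a family of $d^2$ distinct Hermitian projections of rank $r$ on $\C^d$ with constant pairwise inner product. Zauner \cite{Zauner} conjectured that $1$-SICs exist for all $d$. Appleby, Flammia, and Kopp (AFK) \cite{AFK} reduced the existence of $r$-SICs, when $r(d-r)$ divides $d^2-1$, to two statements about real multiplication values of the Shintani--Faddeev modular cocycle $\shin$ of \cite{Kopp}. One is the Stark conjecture. The other is a system of quadratic relations, the \emph{twisted convolution identity} (TCI). The TCI involves a residue $\lambda$ modulo $d$, and the residues for which it holds are called \emph{shifts}. The Twisted Convolution Conjecture of \cite{AFK} predicts that $0$ and $1$ are always shifts, and that the set of shifts depends on the underlying quadratic form only through its discriminant.

Radchenko and Wheeler (RW) \cite{RW} discovered a finite pentagon relation among these values and deduced the TCI in rank $1$. AFK \cite{AFK2} then produced one shift in every rank, which is enough to construct non-Hermitian (``ghost'') $r$-SICs. The relevant Stark reciprocity law, and with it Zauner's conjecture, has since been established in \cite{Rec}; see the account in \cite{VLO}. For $r>1$, however, the shift found in \cite{AFK2} is neither $0$ nor $1$, and to our knowledge the set of shifts has not been determined.

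In this paper we determine it. There are two main ideas.
\begin{itemize}
\item[(1)] Convolution identities correspond bijectively to \emph{symmetries}, meaning automorphisms of the RW metric group that preserve the finite quantum dilogarithm. The passage from a symmetry to an identity is the cancellation argument of \cite{RW,AFK2}. For the reverse passage, we move to a Galois conjugate on the unit circle, where the identity becomes a case of equality in the triangle inequality. This is done in Section \ref{sec:subgroups}.
\item[(2)] The order of a symmetry is controlled by the number of its fixed points, much as for an automorphism of a finite field. We prove this in Section \ref{sec:order} by evaluating a trace on the idempotents of a Hecke algebra. In Section \ref{sec:tuples} we deduce that the relevant symmetries are powers of a single one.
\end{itemize}

\subsection{Main results}

We begin with the input data, as in \cite[Section 4]{AFK2}.

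\begin{definition}\label{def:tuple}
A pair of positive integers $(d,r)$ is \emph{admissible} if $r<\frac{d-1}{2}$ and $n=\frac{d^2-1}{r(d-r)}$ is an integer; then $n\geq5$. An \emph{admissible tuple} $(d,r,Q)$ consists of such a pair and a primitive integral form $Q=ax^2+bxy+cy^2$ with $n(n-4)=h^2\operatorname{disc}(Q)$ for a positive integer $h$.
\end{definition}

Following \cite{AFK2}, we choose $Q$ in its $\SL_2(\Z)$-class so that $a>0$. Define integers $r_l,d_l$ for $l\in\Z$ by
\[
r_0=0,\qquad r_1=1,\qquad r_{l+1}=(n-2)r_l-r_{l-1},\qquad d_l=r_l+r_{l+1}.
\]
By \cite[Theorem 1.25]{AFK}, $(d,r)=(d_m,r_m)$ for a unique $m\geq1$. Put
\begin{equation}\label{eq:L}
L=\frac{n-2}{2}I+h\begin{pmatrix}-b/2&-c\\ a&b/2\end{pmatrix}\in\SL_2(\Z),\qquad \gamma=L^{2m+1},
\end{equation}
and let $\tau$ be the attracting fixed point of $\gamma$. We say that a matrix $K\in M_2(\Z/d\Z)$ \emph{satisfies the TCI} if
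\begin{equation}\label{eq:tci}
\sum_{\qq\in\mathcal I}\zeta_d^{\langle\pp,K\qq\rangle}\,
\sfc{d^{-1}\qq}{\gamma}{\tau}\,\sfc{d^{-1}(\qq-\pp)}{\gamma^{-1}}{\tau}=0
\qquad\text{for all }\pp\in\Z^2\setminus d\Z^2.
\end{equation}
Here $\zeta_d=\e^{2\pi i/d}$, $\langle\pp,\qq\rangle=p_2q_1-p_1q_2$, and $\mathcal I$ is a transversal of $\Z^2/d\Z^2$ containing $\mathbf0$ and $\pp$. A \emph{shift} is a residue $\lambda\in\Z/d\Z$ such that $2\lambda+\Tr L$ is a unit and $K=r(\lambda I+L)$ satisfies the TCI.

\begin{theorem}\label{thm:construct}
Let $(d,r,Q)$ be an admissible tuple. For each $l$ with $0\leq l\leq 2m$ and $\gcd(2l+1,2m+1)=1$, the integer $d_l$ is coprime to $d$, and
\[
\lambda_l=-d_{l-1}\,d_l^{-1}\in\Z/d\Z
\]
is a shift. These $\varphi(2m+1)$ shifts are distinct, and they include $\lambda_0=1$ and $\lambda_{m+1}=0$. If $r=1$, there are no other shifts.
\end{theorem}

\begin{theorem}\label{thm:complete}
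For every admissible tuple, the only matrices $K\in M_2(\Z/d\Z)$ satisfying the TCI are the matrices $r(\lambda_lI+L)$, with $l$ as in Theorem \ref{thm:construct}. In particular, the set of shifts has exactly $\varphi(2m+1)$ elements and depends only on $(d,r)$.
\end{theorem}

The shift obtained in \cite{AFK2} is $\lambda_{2m}=1-n$. For $(d,r)=(11,3)$ it is $7$, and the full set is $\{0,1,7,8\}$. For $(29,8)$ it is $25$, and the full set is $\{0,1,7,19,25,26\}$. Each shift can be used in the construction of ghost $r$-SICs in \cite[Theorem 1.45]{AFK}.

The remaining two theorems concern the divisibility condition in Definition \ref{def:tuple}. The identity \eqref{eq:tci} makes sense for many more pairs $(d,\gamma)$ than those in \eqref{eq:L}, but it yields no further pairs $(d,r)$.

\begin{theorem}\label{thm:necessary}
Let $d\geq2$, and let $\gamma\in\SL_2(\Z)$ be any matrix with $\Tr\gamma>2$, $\gamma_{21}>0$, and $\gamma\equiv I\pmod d$. Suppose that \eqref{eq:tci} holds for some $K$ whose trace is a unit modulo $d$. Then $n=4+(\Tr\gamma-2)/d^2$ is an integer, and $nr(d-r)=d^2-1$ for some positive integer $r<\frac{d-1}{2}$.
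\end{theorem}

It is then natural to ask whether every Weyl--Heisenberg covariant $r$-SIC with $r<\frac{d-1}2$ has admissible parameters. The answer is no.

\begin{theorem}\label{thm:six}
There is a Weyl--Heisenberg covariant $2$-SIC in $\C^6$. For this pair, $\frac{d^2-1}{r(d-r)}=\frac{35}{8}$.
\end{theorem}

\subsection{Remarks on the inputs to the proofs}

Theorems \ref{thm:construct} and \ref{thm:six} use no form of the Stark conjecture. Theorems \ref{thm:complete} and \ref{thm:necessary} use one consequence of it, stated below as Theorem \ref{thm:circle}. For the conjecture itself we rely on the preprint \cite{Rec}, as reported in \cite{VLO}. A reader who prefers not to do so may read those two theorems as conditional on Theorem \ref{thm:circle}.

The algebras in Section \ref{sec:order} are twisted tensor products of group algebras. Braid group representations in algebras of this kind go back to Goldschmidt and Jones \cite{GJ}; see also \cite{GKRZ}. The idea of restricting a parameter through the positivity of a Markov trace is due to Jones, Ocneanu, and Wenzl \cite{Jones,Wenzl}.

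We do not decide whether the condition on $\operatorname{disc}(Q)$ in Definition \ref{def:tuple} is also forced by the TCI, or which shifts give equivalent $r$-SICs. We also do not know whether $r$-SICs with $r<\frac{d-1}{2}$ exist for infinitely many inadmissible pairs.

\subsection{Notational conventions}

All vectors are columns. Our $r_l$ and $d_l$ are the $r_{j,l}$ and $d_{j,l}$ of \cite{AFK,AFK2}, and our $n$ is their $d_j+1$. We write $\Tr$ for the matrix trace and $\tr$ for the normalized trace of a twisted group algebra. A bicharacter is not assumed to be symmetric. For $\kappa>1$ we put $[j]_\kappa=(\kappa^j-\kappa^{-j})/(\kappa-\kappa^{-1})$, omitting the subscript when it is clear. Finally, $\e(z)=\e^{2\pi iz}$, and $\varphi$ is Euler's function.

\section{Real multiplication values of the modular quantum dilogarithm}\label{sec:general}

In Sections \ref{sec:general}--\ref{sec:order}, $\gamma\in\SL_2(\Z)$ is any matrix with $\Tr\gamma>2$ and $\gamma_{21}>0$, and $\tau$ is its attracting fixed point. Put $N=\Tr\gamma-2$, and let $\theta>1$ be the square root of the larger eigenvalue of $\gamma$, so that
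\[
\theta-\theta^{-1}=\sqrt N.
\]
The group $G=(\gamma-I)^{-1}\Z^2/\Z^2$ of fixed points of $\gamma$ on $\Q^2/\Z^2$ has order $N$. It carries the nondegenerate symmetric bicharacter
\[
B(x,y)=\e\bigl(-\langle(\gamma-I)x,y\rangle\bigr).
\]
The map $(u_1,u_2)\mapsto(\gamma-I)^{-1}(-u_2,u_1)^\top$ identifies the metric group of \cite{RW} with $(G,B)$. By \cite[Proposition 2.1]{AFK2}, the functions $F^\pm_\gamma$ of \cite{RW} become
\begin{equation}\label{eq:dictionary}
F^\pm(x)=\mu_\gamma\,\sfc{x}{\gamma}{\tau}^{-1}\quad(x\neq0),\qquad
F^+(0)=\mu_\gamma\,\sfc{\mathbf0}{\gamma}{\tau}^{-1}=\theta,\qquad F^-(0)=\theta^{-1},
\end{equation}
where $\mu_\gamma$ is a root of unity. We abbreviate $F=F^+$. Let $g$ be the reciprocal of the Gaussian of \cite{RW}. It is an even function on $G$, its values are roots of unity, and
\begin{equation}\label{eq:gauss}
g(x+y)=g(x)g(y)B(x,y)^{-1}.
\end{equation}

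\begin{theorem}[{\cite[Theorem 2]{RW}}]
For all $x,u,v\in G$ with $(u,v)\neq(0,0)$,
\begin{align}
F^+(x)F^-(-x)&=g(x),\label{eq:reflection}\\
\frac1{\sqrt N}\sum_{y\in G}B(y,u)\frac{F^+(y)}{F^-(y+v)}&=\frac{F^+(u+v)}{F^-(u)F^-(v)}.\label{eq:pentagon}
\end{align}
\end{theorem}

When $L$ and $\gamma$ are as in \eqref{eq:L}, we also have
\begin{equation}\label{eq:Linv}
F(Lx)=F(x)\qquad(x\in G)
\end{equation}
by \cite[Proposition 8]{RW} or \cite[Theorem 4.37]{Kopp}; see \cite[Section 5]{AFK2}.

The last input is the following. AFK \cite{AFK} derive it from the Stark conjecture for real quadratic fields, and the required reciprocity law is supplied by \cite{Rec}.

\begin{theorem}[\cite{AFK,Rec}]\label{thm:circle}
There is an automorphism $\sigma$ of $\C$ such that $\sigma(\theta^2)=\theta^{-2}$ and $\abs{\sigma(F(x))}=1$ for all $x\in G\setminus\{0\}$.
\end{theorem}

We use Theorem \ref{thm:circle} only through Proposition \ref{prop:converse}.

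\section{Convolution identities on subgroups}\label{sec:subgroups}

Let $A$ be a subgroup of $G$, and let $H=A^\vee$ be its annihilator under $B$. Then $\abs A\abs H=N$, and $a\mapsto B(a,\cdot)|_A$ identifies $G/H$ with the character group of $A$.

\begin{definition}
A bicharacter $\beta$ on $A$ is a \emph{convolution kernel} if
\begin{equation}\label{eq:kernel}
\sum_{u\in A}\beta(v,u)^{-1}\frac{F(u+v)}{F(u)}=0\qquad\text{for all }v\in A\setminus\{0\}.
\end{equation}
A \emph{symmetry} is a group automorphism $\nu$ of $G$ with $F\circ\nu=F$.
\end{definition}

Suppose that $\gamma\equiv I\pmod d$ and $A=d^{-1}\Z^2/\Z^2$. Every bicharacter on $A$ then has the form
\begin{equation}\label{eq:betaK}
\beta(d^{-1}\pp,d^{-1}\qq)=\zeta_d^{\langle\pp,K\qq\rangle}
\end{equation}
for a unique $K\in M_2(\Z/d\Z)$. The cocycle relation gives $\sfc{x}{\gamma^{-1}}{\tau}=\sfc{x}{\gamma}{\tau}^{-1}$, and the only integral characteristic occurring in \eqref{eq:tci} is $\mathbf0$. So by \eqref{eq:dictionary}, the substitution $u=d^{-1}\qq$, $v=-d^{-1}\pp$ shows that \emph{$K$ satisfies the TCI if and only if $\beta$ is a convolution kernel}. The commutator of \eqref{eq:betaK} is
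\begin{equation}\label{eq:commutator}
\frac{\beta(d^{-1}\pp,d^{-1}\qq)}{\beta(d^{-1}\qq,d^{-1}\pp)}=\zeta_d^{\Tr(K)\langle\pp,\qq\rangle}.
\end{equation}

Return to a general subgroup $A$. For $a,b\in G$, define the average
\[
M(a,b)=\frac1{\abs H}\sum_{h\in H}\frac{F^+(a+h)}{F^-(b+h)}.
\]
The next lemma is a form of the pentagon relation for subgroups \cite[Theorem 3.1]{AFK2}. In sums over $s+t=v$, both variables always range over $A$.

\begin{lemma}\label{lem:average}
For $a\in G$ and $v\in A\setminus\{0\}$,
\begin{align}
\sum_{s+t=v}\frac{B(a,t)}{g(t)}F(s)F(t)&=\sqrt N\,F(v)\,M(a,a+v),\label{eq:av1}\\
\sum_{u\in A}B(a,u)^{-1}\frac{F(u+v)}{F(u)}&=\sqrt N\,F(v)\bigl(M(a,a+v)-1\bigr).\label{eq:av2}
\end{align}
\end{lemma}

\begin{proof}
Multiply \eqref{eq:pentagon} by $F(v)B(a,u)^{-1}$ and sum over $u\in A$. Only the terms with $y\in a+H$ survive, each with weight $\abs A=N/\abs H$. Thus
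\[
\sum_{u\in A}B(a,u)^{-1}\frac{F^+(u+v)}{F^-(u)}=\sqrt N\,F(v)\,M(a,a+v).
\]
Putting $s=u+v$, $t=-u$ and using \eqref{eq:reflection} gives \eqref{eq:av1}. Replacing $F^-(u)$ by $F(u)$ affects only the term $u=0$, from which it subtracts $(\theta-\theta^{-1})F(v)=\sqrt NF(v)$. This gives \eqref{eq:av2}.
\end{proof}

A symmetry $\nu$ preserves $g$ by \eqref{eq:reflection}, and hence preserves $B$. It follows that
\[
H_\nu=\ker(\nu-1)\qquad\text{and}\qquad A_\nu=(\nu-1)G
\]
are annihilators of each other. The formula
\begin{equation}\label{eq:betanu}
\beta_\nu\bigl((\nu-1)a,u\bigr)=B(a,u)\qquad(a\in G,\ u\in A_\nu)
\end{equation}
therefore defines a nondegenerate bicharacter on $A_\nu$. By nondegeneracy, \eqref{eq:betanu} also shows that the pair $(A_\nu,\beta_\nu)$ determines $\nu$.

\begin{proposition}\label{prop:direct}
For every symmetry $\nu$, the bicharacter $\beta=\beta_\nu$ is a convolution kernel on $A_\nu$, and
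\begin{equation}\label{eq:betaprops}
\beta(v,v)=g(v),\qquad \beta(u,v)=\beta(\nu v,u)^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
Write $v=(\nu-1)a$. If $v\neq0$ and $h\in H_\nu$, then $a+h\neq0$ and $a+v+h=\nu(a+h)$. So every term of $M(a,a+v)$ equals $1$, and \eqref{eq:av2} gives \eqref{eq:kernel}.

Next, $g(a+v)=g(a)$, so $g(v)=B(a,v)=\beta(v,v)$ by \eqref{eq:gauss}. If $u=(\nu-1)c$, then
\[
\beta(u,v)=\frac{B(c,\nu a)}{B(c,a)}=\frac{B(c,\nu a)}{B(\nu c,\nu a)}=B(\nu a,u)^{-1}=\beta(\nu v,u)^{-1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:converse}
If $\beta$ is a convolution kernel on a subgroup $A$ of $G$, then $(A,\beta)=(A_\nu,\beta_\nu)$ for a unique symmetry $\nu$.
\end{proposition}

\begin{proof}
Let $H=A^\vee$. There is a homomorphism $\alpha\colon A\to G/H$ such that $\beta(v,\cdot)=B(a,\cdot)|_A$ whenever $a\in\alpha(v)$. Take $v\neq0$ and $a\in\alpha(v)$. By \eqref{eq:kernel} and \eqref{eq:av2}, $M(a,a+v)=1$. Applying the automorphism $\sigma$ of Theorem \ref{thm:circle}, we get
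\[
\sum_{h\in H}\sigma\!\left(\frac{F^+(a+h)}{F^-(a+v+h)}\right)=\abs H.
\]
Since $F^+(0)=1/F^-(0)=\theta$, a term of this sum has modulus $\theta^{-1}<1$ if one of its two arguments is zero, and modulus $1$ otherwise. Every term must therefore equal $1$. In particular,
\begin{equation}\label{eq:forced}
a\notin H,\qquad a+v\notin H,\qquad F(a+v)=F(a).
\end{equation}

The first assertion shows that $\alpha$ is injective. It is then bijective, since $\abs A=\abs{G/H}$. Define an endomorphism of $G$ by $\nu(a)=a+\alpha^{-1}(a+H)$. It is the identity on $H$. By the second and third assertions in \eqref{eq:forced}, it is injective and preserves $F$. By construction, $A_\nu=A$ and $\beta_\nu=\beta$. Uniqueness was noted above.
\end{proof}

\section{The order of a symmetry}\label{sec:order}

This section proves the following theorem, using only \eqref{eq:gauss}--\eqref{eq:pentagon}.

\begin{theorem}\label{thm:order}
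Let $\nu\neq1$ be a symmetry, and define $\kappa_\nu>1$ by $\kappa_\nu-\kappa_\nu^{-1}=\sqrt{\abs{H_\nu}}$. Then there is an integer $k_\nu\geq2$ such that
\[
\theta=\kappa_\nu^{\,k_\nu}\qquad\text{and}\qquad\nu^{k_\nu}=1.
\]
\end{theorem}

Fix $\nu$, and drop it from the notation $A_\nu,H_\nu,\beta_\nu,\kappa_\nu$. Put
\[
\delta=\sqrt{\abs A}=\frac{\theta-\theta^{-1}}{\kappa-\kappa^{-1}}>1.
\]
For $j\geq1$, let $\mathcal B_j$ be the twisted group algebra of $A^{j-1}$ for the bilinear cocycle $(u,u')\mapsto\prod_i\beta(u_i,u_i')\prod_i\beta(u_{i+1},u_i')^{-1}$. It has the basis $T_1(u_1)\cdots T_{j-1}(u_{j-1})$, where
\[
T_i(s)T_i(t)=\beta(s,t)T_i(s+t),\qquad T_i(t)T_{i+1}(w)=\beta(w,t)T_{i+1}(w)T_i(t),
\]
and generators whose indices differ by at least $2$ commute. Let $\tr$ denote the coefficient of $1$. This is the normalized trace of the regular representation, so it is nonnegative on idempotents. It is compatible with the inclusions $\mathcal B_j\subset\mathcal B_{j+1}$. Set
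\[
R_i=\frac1\delta\sum_{u\in A}F(u)T_i(u).
\]

\begin{lemma}\label{lem:hecke}
We have $(R_i-\kappa)(R_i+\kappa^{-1})=0$ and $R_iR_{i+1}R_i=R_{i+1}R_iR_{i+1}$.
\end{lemma}

\begin{proof}
For $v,w\in A$, put
\[
C(v,w)=\sum_{s+t=v}\beta(s-w,t)F(s)F(t).
\]
If $(\nu-1)a=v-w$ and $s+t=v$, then $B(a,t)/g(t)=\beta(s-w,t)$ by \eqref{eq:betanu} and \eqref{eq:betaprops}. Hence \eqref{eq:av1} reads
\begin{equation}\label{eq:C1}
C(v,w)=\sqrt N\,F(v)\,M(a,a+v)\qquad\text{if }v\neq0\text{ and }(\nu-1)a=v-w.
\end{equation}
When $w=0$ the average is $1$, as in the proof of Proposition \ref{prop:direct}. When $v=0$, \eqref{eq:reflection} gives $C(0,w)=\theta^2-1+\sum_{t\in A}\beta(w,t)^{-1}$. Since $\theta^2-1=\sqrt N\theta$, we obtain, for $v,w\neq0$,
\begin{equation}\label{eq:C2}
C(v,0)=\sqrt NF(v),\qquad C(0,w)=\sqrt N\theta,\qquad C(0,0)=\sqrt N\theta+\delta^2.
\end{equation}
Now $\delta^2R_i^2=\sum_vC(v,0)T_i(v)=\sqrt N\delta R_i+\delta^2$, and $\sqrt N/\delta=\kappa-\kappa^{-1}$. This is the quadratic relation.

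The coefficient of $T_i(v)T_{i+1}(w)$ in $\delta^3R_iR_{i+1}R_i$ is $F(w)C(v,w)$. Its coefficient in $\delta^3R_{i+1}R_iR_{i+1}$ is
\[
F(v)\sum_{s+t=w}\beta(s,v)^{-1}\beta(s,t)F(s)F(t).
\]
In this sum $\beta(s,v)^{-1}=\beta(w,v)^{-1}\beta(\nu v,t)^{-1}$, by \eqref{eq:betaprops}. So we must show that
\begin{equation}\label{eq:star}
F(w)\,C(v,w)=F(v)\,\beta(w,v)^{-1}\,C(w,\nu v).
\end{equation}
If $v=0$ or $w=0$, this follows from \eqref{eq:C2}.

Otherwise, choose $a$ with $(\nu-1)a=v-w$, and put $b=a+v=\nu a+w$. Then $(\nu-1)(-b)=w-\nu v$, so \eqref{eq:C1} gives
\[
C(v,w)=\sqrt NF(v)M(a,b),\qquad C(w,\nu v)=\sqrt NF(w)M(-b,-\nu a).
\]
For $h\in H$, \eqref{eq:reflection} and the equality $F^+(\nu a+h)=F^+(a+h)$ give
\[
\frac{F^+(-b-h)}{F^-(-\nu a-h)}=\frac{g(b+h)}{g(\nu a+h)}\cdot\frac{F^+(a+h)}{F^-(b+h)}.
\]
By \eqref{eq:gauss} and \eqref{eq:betaprops}, and since $B(h,w)=1$, the first factor on the right equals
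\[
\frac{g(w)}{B(\nu a,w)}=\frac{\beta(w,w)}{\beta(\nu(v-w),w)}=\beta(w,w)\beta(w,v-w)=\beta(w,v).
\]
Averaging over $h$ gives $M(-b,-\nu a)=\beta(w,v)M(a,b)$, which proves \eqref{eq:star}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
By Lemma \ref{lem:hecke}, the $R_i$ satisfy the defining relations of the Hecke algebra of type $A$. The antisymmetrizers of that algebra are idempotents $e_j\in\mathcal B_j$, given by the standard recursion \cite{Gurevich}
\[
e_1=1,\qquad e_{j+1}=\frac{1}{[j+1]}\,e_j\bigl(\kappa^j-[j]R_j\bigr)e_j.
\]
For $y\in\mathcal B_j$ we have $\tr(yR_j)=(\theta/\delta)\tr(y)$, because only the term $u=0$ of $R_j$ contributes. Therefore
\begin{equation}\label{eq:trace}
\tr e_{j+1}=\frac{\delta\kappa^j-[j]\theta}{\delta[j+1]}\tr e_j
=\frac{\theta\kappa^{-j}-\theta^{-1}\kappa^j}{\delta\,(\kappa^{j+1}-\kappa^{-j-1})}\tr e_j.
\end{equation}
Let $k$ be the least integer with $\kappa^k\geq\theta$. As $\delta>1$, we have $k\geq2$. By \eqref{eq:trace}, $\tr e_k>0$, and $\tr e_{k+1}$ would be negative if $\kappa^k>\theta$. Thus $\theta=\kappa^k$ and $\delta=[k]$, and
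\begin{equation}\label{eq:top}
\tr e_k=\prod_{j=1}^{k-1}\frac{[k-j]}{\delta[j+1]}=\delta^{-k}.
\end{equation}

Let $Z\subset A^{k-1}$ be the subgroup indexing the central basis elements of $\mathcal B_k$. As a twisted group algebra of an abelian group, $\mathcal B_k$ is a direct sum of $\abs Z$ matrix algebras of equal size. A nonzero idempotent therefore has trace at least $(\abs A^{k-1}\abs Z)^{-1/2}$. Comparing this with \eqref{eq:top}, we find that $\abs Z\geq\abs A$.

On the other hand, put $u_0=u_k=0$. By \eqref{eq:betaprops}, the commutator of $T_1(u_1)\cdots T_{k-1}(u_{k-1})$ with $T_i(w)$ is the scalar
\[
\beta\bigl(u_i+\nu u_i-\nu u_{i-1}-u_{i+1},\,w\bigr).
\]
Since $\beta$ is nondegenerate, $Z$ is defined by the equations $u_{i+1}-u_i=\nu(u_i-u_{i-1})$ for $1\leq i<k$. They say that $u_i=(1+\nu+\dots+\nu^{i-1})u_1$ for $1\leq i\leq k$. So $Z$ is isomorphic to the kernel of $1+\nu+\dots+\nu^{k-1}$ on $A$. As $\abs Z\geq\abs A$, this operator annihilates $A=(\nu-1)G$, which means that $\nu^k=1$.
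\end{proof}

We record a by-product of the proof. Suppose that the commutator $\beta(u,v)/\beta(v,u)$ is nondegenerate. Then $\mathcal B_2\cong M_\delta(\C)$, and by \eqref{eq:trace},
\begin{equation}\label{eq:rank}
e_2=\frac{\kappa-R_1}{[2]}\quad\text{has rank}\quad\delta\tr e_2=\frac{[k_\nu-1]}{[2]}.
\end{equation}

\section{Admissible tuples and their symmetries}\label{sec:tuples}

Let $(d,r,Q)$ be an admissible tuple, let $L$ and $\gamma$ be as in \eqref{eq:L}, and put $k=2m+1$. The relation $L+L^{-1}=(n-2)I$ gives, by induction on $l\geq0$,
\begin{equation}\label{eq:powers}
L^l=r_lL-r_{l-1}I,\qquad L^l(L+I)=d_lL-d_{l-1}I,\qquad L^{2l+1}-I=d_lL^l(L-I);
\end{equation}
compare \cite[Lemmas 4.2 and 4.3]{AFK2}. In particular $\gamma-I=dL^m(L-I)$. By \eqref{eq:Linv}, $L$ acts on $G$ as a symmetry, and
\[
A_L=(L-I)(\gamma-I)^{-1}\Z^2/\Z^2=d^{-1}\Z^2/\Z^2.
\]
If $e$ divides $k$, then $\abs{H_{L^e}}=\Tr L^e-2$, which is strictly increasing in $e$. For general $i$ we have $H_{L^i}=H_{L^e}$ with $e=\gcd(i,k)$. Hence $L$ has order exactly $k$ on $G$, and
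\begin{equation}\label{eq:coprime}
A_{L^i}=A_L\iff H_{L^i}=H_L\iff\gcd(i,k)=1.
\end{equation}

\begin{lemma}\label{lem:formula}
Let $l\geq0$ with $\gcd(2l+1,k)=1$, and let $\nu=L^{2l+1}$. Then $d_l$ is coprime to $d$, and $\beta_\nu$ is the bicharacter \eqref{eq:betaK} with $K=r(\lambda_lI+L)$.
\end{lemma}

\begin{proof}
Let $a\in(\gamma-I)^{-1}\Z^2$, and write $(L-I)a=d^{-1}\pp'$ with $\pp'\in\Z^2$. By \eqref{eq:powers},
\[
(\gamma-I)a=L^m\pp',\qquad(\nu-1)a=d^{-1}\pp\quad\text{where }\pp=d_lL^l\pp'.
\]
By \eqref{eq:coprime}, $\pp$ takes every value modulo $d$, so $d_l$ is a unit modulo $d$. Then
\[
\beta_\nu(d^{-1}\pp,d^{-1}\qq)=B(a,d^{-1}\qq)=\zeta_d^{-\langle L^m\pp',\qq\rangle}=\zeta_d^{\langle\pp,K\qq\rangle},\qquad K=-d_l^{-1}L^{l-m}.
\]
Modulo $d$ we have $L^{-m}\equiv L^{m+1}=r_{m+1}L-r_mI\equiv-r(L+I)$. Therefore
\[
K\equiv r\,d_l^{-1}L^l(L+I)=r\,d_l^{-1}(d_lL-d_{l-1}I)\equiv r(\lambda_lI+L).\qedhere
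\]
\end{proof}

\begin{proposition}\label{prop:cyclic}
A symmetry $\nu$ that commutes with $L$ and satisfies $H_\nu=H_L$ is a power of $L$.
\end{proposition}

\begin{proof}
Since $\abs{H_\nu}=\Tr L-2$, the number $\kappa_\nu^2$ is the larger eigenvalue of $L$. So $k_\nu=k$, and $\nu^k=1$ by Theorem \ref{thm:order}. The abelian group $\Gamma$ generated by $\nu$ and $L$ thus has exponent $k$. If $\Gamma$ is cyclic, it is generated by $L$, and we are done.

Otherwise $\Gamma$ contains a subgroup $E\cong(\Z/p\Z)^2$, where $p$ is a prime dividing $k$; in particular $p\geq3$. Consider the positive integer
\[
x=\Tr L^{k/p}-2=(\theta^{1/p}-\theta^{-1/p})^2.
\]
Let $\rho\in E\setminus\{1\}$. Theorem \ref{thm:order} gives $p\mid k_\rho$ and $\theta^{1/p}=\kappa_\rho^{k_\rho/p}$, whence
\[
x/\abs{H_\rho}=[k_\rho/p]_{\kappa_\rho}^2.
\]
The right side is an algebraic integer, because $\kappa_\rho$ is an algebraic unit. So $\abs{H_\rho}$ divides $x$, and $xH_\rho=0$.

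Let $E_0,\dots,E_p$ be the subgroups of order $p$ in $E$. For every $y\in G$,
\[
py=\sum_{i=0}^{p}\Bigl(\sum_{\rho\in E_i}\rho y\Bigr)-\Bigl(\sum_{\rho\in E}\rho y\Bigr).
\]
Each sum in parentheses is fixed by a nontrivial element of $E$, so it is killed by $x$. Hence $pxG=0$. Since $G$ is generated by two elements, $\sqrt N\leq px$. However,
\[
\frac{\sqrt N}{\sqrt x}=\frac{\theta-\theta^{-1}}{\theta^{1/p}-\theta^{-1/p}}
=p+\sum_{i=1}^{(p-1)/2}\bigl(\theta^{i/p}-\theta^{-i/p}\bigr)^2
\geq p+\frac{p-1}{2}\,x\geq p\Bigl(1+\frac x3\Bigr)>p\sqrt x.
\]
This is a contradiction.
\end{proof}

\section{Proof of the classification of shifts}\label{sec:proofs}

Throughout this section, $A=d^{-1}\Z^2/\Z^2$.

\begin{proof}[Proof of Theorem \ref{thm:construct}]
As $l$ runs from $0$ to $2m$, the exponent $2l+1$ runs once through the residues modulo $k=2m+1$. Suppose that it is coprime to $k$, and let $\nu=L^{2l+1}$. By Proposition \ref{prop:direct} and Lemma \ref{lem:formula}, $K=r(\lambda_lI+L)$ satisfies the TCI.

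The operator $1+\nu+\dots+\nu^{k-1}$ annihilates $A$, and $k$ is odd. So $\nu v=-v$ implies $v=0$ for $v\in A$. By \eqref{eq:betaprops}, the commutator of $\beta_\nu$ is $\beta_\nu((1+\nu)u,v)$, which is therefore nondegenerate. By \eqref{eq:commutator}, $\Tr K=r(2\lambda_l+\Tr L)$ is a unit. Thus $\lambda_l$ is a shift. These shifts are distinct, because $\beta_\nu$ determines $\nu$ and $L$ has order $k$ on $G$. Finally, $\lambda_0=1$ since $d_{-1}=-1$ and $d_0=1$, and $\lambda_{m+1}=0$ since $d_m=d$.

Now suppose that $r=1$, so that $k=3$. We show that there are at most two shifts. Apply Section \ref{sec:order} with $\nu=L$ and $\beta=\beta_L$, so that $\delta=d$ and $[2]^2=n$. Write $T=T_1$. By \eqref{eq:rank}, $\Pi=e_2$ is an idempotent of rank $1$ in $M_d(\C)$, and
\[
\Pi=\frac1d\sum_{u\in A}f(u)T(u),\qquad f(u)=\Tr\bigl(\Pi T(u)^{-1}\bigr)=\begin{cases}1,&u=0,\\-F(u)/\sqrt n,&u\neq0.\end{cases}
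\]
By \eqref{eq:reflection}, $\abs{f(u)f(-u)}=1/n$ for $u\neq0$.

The kernel of any shift is $\beta\eta$, where $\eta$ is a power of $\zeta_d^{\langle\pp,\qq\rangle}$. By \eqref{eq:commutator}, there is a unique $c\in\Z/d\Z$ such that $T(cv)T(t)T(cv)^{-1}=\eta(v,t)T(t)$ for all $v,t$, and $c$ determines the shift. For $v\neq0$, Lemma \ref{lem:average}, applied to the two kernels $\beta\eta$ and $\beta$, gives
\[
\sum_{s+t=v}\bigl(\eta(v,t)-1\bigr)\beta(s,t)F(s)F(t)=0.
\]
The terms with $s=0$ or $t=0$ vanish, so we may replace $F$ by $f$. The equation then says that $T(v)$ has the same coefficient in $\Pi T(cv)\Pi T(cv)^{-1}$ as in $\Pi^2=\Pi$. Since $\Pi$ has rank $1$, we have $\Pi T(cv)\Pi=\Tr(\Pi T(cv))\Pi$, and it follows that
\[
\abs{f(-cv)\,f((c+1)v)}=\abs{f(v)}.
\]
Take $v$ of order $d$, and multiply this equation by the one for $-v$. Unless $c\in\{0,-1\}$, the result is $n^{-2}=n^{-1}$, which is false.
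\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Suppose that $K$ satisfies the TCI, and let $\beta$ be as in \eqref{eq:betaK}. By Proposition \ref{prop:converse}, $\beta=\beta_\nu$ for a symmetry $\nu$ with $A_\nu=A=A_L$. Then also $H_\nu=H_L$.

By \eqref{eq:betaprops}, $\beta(v,v)=g(v)=\beta_L(v,v)$. So $\beta/\beta_L$ is an alternating bicharacter on $A\cong(\Z/d\Z)^2$, and is therefore a power of $\zeta_d^{\langle\pp,\qq\rangle}$. This pairing and $\beta_L$ are both invariant under $L$, so $\beta$ is too. The symmetries $\nu$ and $L\nu L^{-1}$ thus define the same bicharacter on $A$, and hence are equal. By Proposition \ref{prop:cyclic} and \eqref{eq:coprime}, $\nu=L^{2l+1}$ for some $0\leq l\leq2m$ with $\gcd(2l+1,2m+1)=1$. Lemma \ref{lem:formula} gives $K=r(\lambda_lI+L)$. Since $r$ divides $d^2-1$, it is a unit modulo $d$, and the assertion about shifts follows.
\end{proof}

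\begin{proof}[Proof of Theorem \ref{thm:necessary}]
By Proposition \ref{prop:converse}, the bicharacter \eqref{eq:betaK} equals $\beta_\nu$ for a symmetry $\nu$ with $A_\nu=A$, and $\nu\neq1$ as $d\geq2$. Then $n=4+N/d^2=4+\abs{H_\nu}$ is an integer greater than $4$. In the notation of Section \ref{sec:order}, with $k=k_\nu$, we have $n=[2]^2$ and $d=[k]$. By \eqref{eq:commutator} and \eqref{eq:rank}, $r=[k-1]/[2]$ is a positive integer. Moreover $d-r=[k+1]/[2]>r$, and
\[
nr(d-r)=[k-1][k+1]=[k]^2-1=d^2-1.
\]
Finally, $(d-2r)^2=d^2-4(d^2-1)/n>1$, so $r<\frac{d-1}2$.
\end{proof}

\section{A \texorpdfstring{$2$}{2}-SIC in dimension six}\label{sec:six}

Let $D_\pp$ denote the Weyl--Heisenberg displacement operators. By \cite[Section 1.1]{AFK}, the conjugates $D_\pp\Pi D_\pp^{-1}$ of a Hermitian projection $\Pi$ of rank $r$ form an $r$-SIC if and only if $\abs{\Tr(\Pi D_\pp)}^2=\frac{r(d-r)}{d^2-1}$ for all $\pp\not\equiv\mathbf0\pmod d$. We call the numbers $\Tr(\Pi D_\pp)$ \emph{overlaps}.

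\begin{proof}[Proof of Theorem \ref{thm:six}]
We must make all $35$ nontrivial overlaps have squared modulus $\frac8{35}$. Put $\omega=\zeta_3$, and identify $\C^6$ with $\C^2\otimes\C^3$ by the Chinese remainder theorem. Up to phases, the displacement operators are $P\otimes X^iZ^j$. Here $X\ket l=\ket{l+1}$ and $Z\ket l=\omega^l\ket l$ on $\C^3$, and $P$ is the identity or a Pauli matrix. In a suitable orthonormal basis $\ket+,\ket-$ of $\C^2$, the three Pauli matrices are
\[
P_k=\frac1{\sqrt3}\begin{pmatrix}1&\sqrt2\,\omega^k\\\sqrt2\,\omega^{-k}&-1\end{pmatrix},\qquad k=0,1,2,
\]
since these are anticommuting Hermitian involutions. We take $\Pi=\psi_1\psi_1^\dagger+\psi_2\psi_2^\dagger$, where
\[
\psi_1=x_0\ket{-,0}+x_1\ket{+,1}+x_2\ket{+,2},\qquad \psi_2=y_1\ket{-,1}+y_2\ket{-,2}.
\]
Put $a=\sqrt{6/35}$, $b=\sqrt{6/7}$, and $c=\sqrt{4a-54/35}\approx0.3366$. Prescribe the moduli by
\[
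\abs{x_0}^2=a,\qquad\abs{x_{1,2}}^2=\frac{1-a}2\pm\frac{b-c}4,\qquad\abs{y_{1,2}}^2=\frac12\mp\frac{b+c}4.
\]
These five numbers are approximately $0.4140$, $0.4403$, $0.1457$, $0.1844$, and $0.8156$, so they are positive. The vectors $\psi_1,\psi_2$ are orthonormal for any choice of phases.

\emph{Overlaps with $i=0$.} For $j\neq0$, the overlap with $I\otimes Z^j$ has squared modulus
\[
\Bigl(\frac{3a}2-1\Bigr)^2+\frac{3c^2}4=\frac8{35}.
\]
The overlap with $P_k\otimes Z^j$ is $(-a+\omega^jz_1+\omega^{2j}z_2)/\sqrt3$, where $z_l=\abs{x_l}^2-\abs{y_l}^2$. We have $z_1+z_2=-a$ and $z_1-z_2=b$. So its squared modulus is $4a^2/3=\frac8{35}$ if $j=0$, and $(a^2+3b^2)/12=\frac8{35}$ otherwise.

\emph{Overlaps with $i=1$.} The overlap with $I\otimes XZ^j$ is $\omega^j(x_1\bar x_2+y_1\bar y_2)$. The three lengths
\[
\abs{x_1x_2}\approx0.253,\qquad\abs{y_1y_2}\approx0.388,\qquad\sqrt{8/35}\approx0.478
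\]
satisfy the triangle inequalities. We can therefore choose the phases so that this overlap has squared modulus $\frac8{35}$.

The overlap with $P_k\otimes XZ^j$ is $\omega^j(\alpha_0+\omega^{k-j}\alpha_1+\omega^{2(k-j)}\alpha_2)$, where
\[
\alpha_0=\frac{x_1\bar x_2-y_1\bar y_2}{\sqrt3},\qquad\alpha_1=\sqrt{\tfrac23}\,x_0\bar x_1,\qquad\alpha_2=\sqrt{\tfrac23}\,x_2\bar x_0.
\]
These nine overlaps have equal moduli provided that
\begin{equation}\label{eq:triangle}
\alpha_0\bar\alpha_1+\alpha_1\bar\alpha_2+\alpha_2\bar\alpha_0=0.
\end{equation}
The parallelogram law gives $3\abs{\alpha_0}^2=2\abs{x_1x_2}^2+2\abs{y_1y_2}^2-\frac8{35}$. So the three terms of \eqref{eq:triangle} have moduli approximately $0.090$, $0.070$, and $0.052$, which again satisfy the triangle inequalities. Choose $w_0,w_1,w_2\in\C$ with these moduli and with sum zero, and rotate them together so that $w_0w_1w_2>0$. There are then numbers $\alpha_l'$ with $\abs{\alpha_l'}=\abs{\alpha_l}$ and $\alpha'_l\overline{\alpha'_{l+1}}=w_l$ for $l\in\Z/3\Z$. After multiplying them by a common phase, we may assume that $\alpha'_0\alpha'_1\alpha'_2=\alpha_0\alpha_1\alpha_2$.

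Now apply a unitary $I\otimes\operatorname{diag}(t_0,t_1,t_2)$ to $\psi_1$ and $\psi_2$. This preserves the moduli of the overlaps already treated. It multiplies $(\alpha_0,\alpha_1,\alpha_2)$ by $(t_1\bar t_2,t_0\bar t_1,t_2\bar t_0)$, which is an arbitrary triple of phases with product $1$. We can thus replace each $\alpha_l$ by $\alpha_l'$, and then \eqref{eq:triangle} holds.

\emph{Conclusion.} As $\Pi$ is Hermitian, the overlaps with $i=2$ have the same moduli as those with $i=1$. So $17$ of the nontrivial overlaps have squared modulus $\frac8{35}$, and the remaining $18$ have equal moduli. By Parseval's identity, the $35$ squared moduli add up to $6\Tr(\Pi^2)-(\Tr\Pi)^2=8$. Hence all of them equal $\frac8{35}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFK} M. Appleby, S. T. Flammia, and G. S. Kopp, \emph{A constructive approach to Zauner's conjecture via the Stark conjectures}, arXiv:2501.03970.

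\bibitem{AFK2} M. Appleby, S. T. Flammia, and G. S. Kopp, \emph{The twisted convolution identity and ghost $r$-SICs from finite quantum dilogarithms}, arXiv:2609.39192.

\bibitem{GJ} D. M. Goldschmidt and V. F. R. Jones, \emph{Metaplectic link invariants}, Geom. Dedicata \textbf{31} (1989), 165--191.

\bibitem{Gurevich} D. I. Gurevich, \emph{Algebraic aspects of the quantum Yang--Baxter equation}, Leningrad Math. J. \textbf{2} (1991), 801--828.

\bibitem{GKRZ} P. Gustafson, A. Kimball, E. C. Rowell, and Q. Zhang, \emph{Braid group representations from twisted tensor products of algebras}, Peking Math. J. \textbf{3} (2020), 103--130.

\bibitem{Jones} V. F. R. Jones, \emph{Hecke algebra representations of braid groups and link polynomials}, Ann. of Math. \textbf{126} (1987), 335--388.

\bibitem{Kopp} G. S. Kopp, \emph{The Shintani--Faddeev modular cocycle: Stark units from $q$-Pochhammer ratios}, arXiv:2411.06763.

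\bibitem{RW} D. Radchenko and C. Wheeler, \emph{Real quadratic fields and finite quantum dilogarithms I}, arXiv:2609.21892.

\bibitem{VLO} I. Van Loo and F. Oggier, \emph{Real fiducial vectors only exist in dimensions $d\equiv3\pmod4$}, arXiv:2610.13168.

\bibitem{Wenzl} H. Wenzl, \emph{Hecke algebras of type $A_n$ and subfactors}, Invent. Math. \textbf{92} (1988), 349--383.

\bibitem{Rec} C. Wheeler and coauthors, \emph{Stark units for real quadratic fields and reciprocity laws}, preprint, 10 October 2026, Hexagon 2610.00186v1.

\bibitem{Zauner} G. Zauner, \emph{Quantendesigns: Grundz\"uge einer nichtkommutativen Designtheorie}, Ph.D. thesis, University of Vienna, 1999.

\end{thebibliography}

\end{document}
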